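\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,a4wide}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{hyp}[lemma]{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Q}{\mathsf{Q}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\od}{\mathrm{d}}
\newcommand{\ut}{\underline{t}}
\newcommand{\us}{\underline{s}}
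\newcommand{\uto}{\underline{t_o}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\ps}[1]{\left|#1\right|_{(\ep,\beta)}}

\title{A short proof of the convergence rate\\ for random walk approximations of mean field BSDEs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Djehiche, H.~Geiss, S.~Geiss, Labart and Nyk\"anen proved a rate of convergence for the random walk
approximation of mean field BSDEs with H\"older continuous data. We give a short proof of their theorem.
The exact and the discrete generator are compared at two different points in space, and the resulting
error satisfies a single Volterra inequality that also contains the mean field terms.
No H\"older regularity of the solution, no auxiliary BSDEs and no BMO estimates are required.
The proof also removes the logarithm from the error of the value function, admits the logarithmic
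exponent $1/2$ for the integrated gradient, and gives the latter estimate path by path.
\end{abstract}

\tableofcontents

%=====================================================================
\section{Introduction and main results}

Let $0\le t_o<T$, let $B=(B_s)_{s\in[t_o,T]}$ be a one-dimensional Brownian motion with $B_{t_o}=0$, and let
$\xi$ be a random variable independent of $B$. We use the augmented filtration generated by $\xi$ and $B$,
write $[\eta]$ for the law of $\eta$, and put $B^{t,x}_s:=x+B_s-B_t$. The equation to be approximated is
\begin{equation}\label{eq:BSDE}
 Y^{t,x}_s=g(B^{t,x}_T)+\int_s^T f\big(r,B^{t,x}_r,Y^{t,x}_r,Z^{t,x}_r,[Y^{t_o,\xi}_r],[Z^{t_o,\xi}_r]\big)\,\od r
 -\int_s^T Z^{t,x}_r\,\od B_r
\end{equation}
for $t_o\le t\le s\le T$. The pair $(Y^{t_o,\xi},Z^{t_o,\xi})$ is the solution of the same equation started in
$(t_o,\xi)$. The data are $\ep$-H\"older continuous in space, locally $\alpha$-H\"older continuous in time and
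Lipschitz continuous in the other variables, see Assumption~\ref{hyp}.
Mean field BSDEs go back to \cite{BDLP09,BLP09}.

\paragraph{The random walk BSDE}\ \smallskip

Let $h:=T/n$ and $t_k:=kh$, and let $\ut$ be the largest $t_k\le t$. For independent Rademacher variables
$(\zeta_k)$, independent of $\xi$, set
\[ B^n_t:=\sqrt h\sum_{t_o<t_k\le t}\zeta_k \quad\mbox{and}\quad B^{n,t,x}_s:=x+B^n_s-B^n_t
   \quad\mbox{for } \uto\le t\le s\le T. \]
The scheme of \cite{DGGLN24} starts from $Y^{n,t,x}_T=g(B^{n,t,x}_T)$ and reads, for $\ut\le t_k<T$,
\begin{multline}\label{eq:scheme}
 Y^{n,t,x}_{t_k}=Y^{n,t,x}_{t_{k+1}}-\sqrt h\,Z^{n,t,x}_{t_{k+1}}\zeta_{k+1}\\
 +h f\big(t_{k+1}\wedge t_{n-1},B^{n,t,x}_{t_k},Y^{n,t,x}_{t_k},Z^{n,t,x}_{t_{k+1}},
          [Y^{n,t_o,\xi}_{t_{k+1}}],[Z^{n,t_o,\xi}_{t_{k+1}}]\big).
\end{multline}
Here $Y^{n,t,x}$ is adapted and constant on each $[t_k,t_{k+1}[$, while $Z^{n,t,x}$ is predictable and constant on each
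$]t_k,t_{k+1}]$. We define $u(t,x):=Y^{t,x}_t$, $U^n(t,x):=Y^{n,t,x}_t$ and, for $t<T$,
\[ \Delta^n(t,x):=\frac{U^n(\ut+h,x+\sqrt h)-U^n(\ut+h,x-\sqrt h)}{2\sqrt h}. \]
As shown in Sections~\ref{sec:cont} and~\ref{sec:disc}, the solutions are
\begin{equation}\label{eq:markov}
 (Y^{t,x}_s,Z^{t,x}_s)=(u,\nabla u)(s,B^{t,x}_s)
 \quad\mbox{and}\quad
 (Y^{n,t,x}_s,Z^{n,t,x}_s)=(U^n,\Delta^n)(s,B^{n,t,x}_s),
\end{equation}
where the identities for the $Z$-components hold for almost all $s$.

\paragraph{Previous results on random walk approximations}\ \smallskip

For generators without mean field terms, convergence of the scheme was proved by Briand, Delyon and M\'emin
\cite{BDM01}. Geiss, Labart and Luoto \cite{GLL20} obtained the $L^2$-rate $n^{-\ep/4}$ by a Skorohod embedding.
Briand, Geiss, Geiss and Labart \cite{BGGL21} reached the rate $n^{-(\alpha\wedge\frac\ep2)}$ in the Wasserstein
distance, starting from a theorem of Rio \cite{Rio09}. When the associated PDE has a smooth solution,
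Tanaka \cite{Tan26} proves first order convergence of the value function and its gradient.

The mean field equation \eqref{eq:BSDE} was treated by Djehiche, Geiss, Geiss, Labart and Nyk\"anen
\cite{DGGLN24}. They freeze the laws and pass through two auxiliary BSDEs. Their argument uses logarithmically
modified H\"older estimates for $\nabla u$ in space and time, an adaptation of the convergence proof of
\cite{BGGL21}, discrete a priori estimates, and the John--Nirenberg theorem in continuous and discrete time.

\paragraph{Main results}\ \smallskip

A \emph{coupling} is a pair $(\cB,\cB^n)$ of copies of $B$ and $B^n$ on one probability space, with continuous and
c\`adl\`ag paths, respectively. A \emph{monotone semi-norm} is a $[0,\infty]$-valued semi-norm on the random variables
of that space such that $|\eta_1|\le|\eta_2|$ a.s.\ implies $\|\eta_1\|\le\|\eta_2\|$. Following \cite{DGGLN24}, let
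\begin{align*}
 \|\eta\|_{L^{\exp(\gamma)}}&:=\inf\big\{c>0:\ \P(|\eta|>\lambda)\le e^{1-(\lambda/c)^{1/\gamma}}
      \mbox{ for all }\lambda\ge c\big\},\\
 \ps r&:=|r|^\ep\Big(\log\frac1{|r|^{2\ep}\wedge e^{-2\beta}}\Big)^\beta,\qquad \ps0:=0 .
\end{align*}
The threshold $n_0$ and the parameters on which the constant $C$ depends are given in Section~\ref{sec:notation}.

\begin{thm}\label{thm:main}
Let Assumption~\ref{hyp} hold and let $n\ge n_0$, $t\in[t_o,T[$ and $x,y\in\R$. Then
\begin{equation}\label{eq:main1}
 |u(t,x)-U^n(t,y)|\le C\left[|x-y|^\ep+\frac{(1+|x|)^\ep}{n^{\alpha\wedge\frac\ep2}}\right].
\end{equation}
Moreover, for every $\beta\ge\frac12$, every coupling $(\cB,\cB^n)$ and every monotone semi-norm with
$\|\cdot\|\le\kappa\|\cdot\|_{L^{\exp(1)}}$,
\begin{multline}\label{eq:main2}
 \left\|\int_t^T\big|\nabla u(s,\cB^{t,x}_s)-\Delta^n(s,\cB^{n,t,y}_s)\big|^2\od s\right\|^{\frac12}\\
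 \le C\left[\Big\|\sup_{t\le s\le T}\ps{\cB^{t,x}_s-\cB^{n,t,y}_s}^2\Big\|^{\frac12}
   +\sqrt\kappa\,(1+|y|)^\ep\,\frac{\sqrt{\log(n+1)}}{n^{\alpha\wedge\frac\ep2}}\right].
\end{multline}
\end{thm}

This contains the main theorem \cite[Theorem 1.1]{DGGLN24}, in which $\beta>\frac12$ and the rates in both estimates
carry the factor $|\log(n+1)|^\beta$. For the coupling of Koml\'os, Major and Tusn\'ady we obtain the following.

\begin{thm}\label{thm:KMT}
Let Assumption~\ref{hyp} hold and let $n\ge n_0$. There are a coupling $(\cB,\cB^n)$ and a random variable
$\Lambda\ge1$ with $\|\Lambda\|_{L^{\exp(1)}}\le C$ such that, for $t\in[t_o,T[$, $x,y\in\R$ and
$D_n:=|x-y|+\frac{\log(n+1)}{\sqrt n}$, the solutions \eqref{eq:markov} driven by $\cB$ and $\cB^n$ satisfy
\begin{align*}
 \sup_{t\le s\le T}|\cY^{t,x}_s-\cY^{n,t,y}_s|
 &\le C\Lambda^\ep\left[D_n^\ep+\frac{(1+|x|)^\ep}{n^{\alpha\wedge\frac\ep2}}\right],\\
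 \left(\int_t^T|\cZ^{t,x}_s-\cZ^{n,t,y}_s|^2\od s\right)^{\frac12}
 &\le C\Lambda^\ep\left[D_n^\ep\sqrt{1\vee\log\frac1{D_n}}
       +(1+|y|)^\ep\,\frac{\sqrt{\log(n+1)}}{n^{\alpha\wedge\frac\ep2}}\right].
\end{align*}
\end{thm}

Since $\|\Lambda^\ep\|_{L^{\exp(\ep+\beta)}}\le\|\Lambda^\ep\|_{L^{\exp(\ep)}}=\|\Lambda\|^\ep_{L^{\exp(1)}}$,
this contains \cite[Theorem 1.2]{DGGLN24}.

\begin{remark}
For $\alpha\ge\ep/2$ the order in \eqref{eq:main1} is optimal. Indeed, if $f\equiv0$ and $g(x)=|x|^\ep$, then
$U^n(t_{n-1},0)-u(t_{n-1},0)=(1-\E|N|^\ep)\,h^{\ep/2}$ for a standard Gaussian $N$, and $\E|N|^\ep<1$.
\end{remark}

\paragraph{One step from continuous to discrete}\ \smallskip

Let $F(t,x)$ and $F^n(t,y)$ be the two generators with their own solutions and laws inserted. Our unknown is the
smallest number $e(t)$ such that
\[ |F(t,x)-F^n(t,y)|\le e(t)\Big[|x-y|^\ep+(1+|y|)^\ep\, n^{-(\alpha\wedge\frac\ep2)}\Big]
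   \quad\mbox{for all } x,y\in\R. \]
We show that $e(t)\le C(T-t)^{-1/2}+C\int_t^T e(s)(s-t)^{-1/2}\od s$. This shortens the proof in three ways.

\begin{enumerate}[(a)]
\item {\it No regularity theory:} A comparison at $x=y$ needs H\"older estimates for $F$, hence for $\nabla u$.
      With two points, $e(t)$ itself controls every increment that occurs.
\item {\it No auxiliary equations:} A two-point bound for functions also bounds the distance of the corresponding laws,
      so the mean field terms enter the same inequality. They are never squared, and the singularity $(T-t)^{-1/2}$
      stays integrable.
\item {\it No BMO estimates:} The outcome is a deterministic bound for $\nabla u(t,x)-\Delta^n(t,y)$, which can be
      integrated along any two paths. The logarithm in \eqref{eq:main2} comes from this last integral.
\end{enumerate}

\paragraph{Techniques taken from earlier work}\ \smallskip

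The representation of gradients by weights is due to Ma and Zhang \cite{MZ02} in the BSDE setting. Its discrete form,
and its use with weighted supremum norms and a Volterra inequality, are from \cite{BGGL21}. In particular,
Lemma~\ref{lem:compare} is a version of \cite[Corollary 5]{BGGL21} for two functions and two points.
Doubling the space variable is a classical device in error estimates for PDEs, see \cite{CL84}.
Estimating the terminal term by the smaller of two bounds appears, for $\nabla u$ alone, in \cite[Section 5]{DGGLN24}.
Lemma~\ref{lem:W2} is known, and its sources are given there. All these ingredients are proved below.
Apart from It\^o calculus, the proof of Theorem~\ref{thm:main} quotes only the well-posedness of \eqref{eq:BSDE} and
Hoeffding's inequality.

\paragraph{Organization of the article}\ \smallskip

After the notation in Section~\ref{sec:notation}, we couple a single increment in Section~\ref{sec:rw}.
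Sections~\ref{sec:cont} and~\ref{sec:disc} put the two equations into the same integral form, and
Section~\ref{sec:compare} compares them. Both theorems are deduced in Section~\ref{sec:proofs}.
The Gronwall lemma is in the appendix.

%=====================================================================
\section{Notation and assumptions}\label{sec:notation}

We write $\|\cdot\|_2$ for the norm of $L^2(\P)$, and $\cW_2$ for the quadratic Wasserstein distance on the set
$\cP_2(\R)$ of laws with a finite second moment. The hypotheses are those of \cite{DGGLN24}.

\begin{hyp}\label{hyp}
There are $\ep,\alpha\in\,]0,1]$ and finite constants $L_g,L_t,L_x,L_f,M$ such that:
\begin{enumerate}[{\rm (i)}]
\item $|g(x)-g(x')|\le L_g|x-x'|^\ep$ for $x,x'\in\R$.
\item The generator $f:[t_o,T[\,\times\R^3\times\cP_2(\R)^2\to\R$ satisfies
\begin{multline}\label{eq:f}
 |f(t,x,y,z,\mu,\nu)-f(t',x',y',z',\mu',\nu')|\le L_t\frac{|t-t'|^\alpha}{\sqrt{T-t\vee t'}}+L_x|x-x'|^\ep\\
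 +L_f\big(|y-y'|+|z-z'|+\cW_2(\mu,\mu')+\cW_2(\nu,\nu')\big).
\end{multline}
\item $f(\cdot,0,0,0,[0],[0])\in L^2([t_o,T[)$.
\item $\|\xi\|_{L^{2\ep}}\le M$.
\end{enumerate}
\end{hyp}

Under these conditions the mean field equation started in $(t_o,\xi)$ has exactly one square integrable solution
\cite[Theorem A.1]{Li18}. Given its laws, \eqref{eq:BSDE} is a standard Lipschitz BSDE and is uniquely solvable as well.

Let $f_0:=f(t_o,0,0,0,[0],[0])$. (If $f$ is given on $[0,T[$, one may take the time $0$ here, as in \cite{DGGLN24}.)
The letter $C$ denotes constants that depend only on
\[ (T,\ep,\alpha,L_g,g(0),L_t,L_x,L_f,f_0,M) \]
and may change from line to line. Throughout,
\[ n\ge n_0:=\max\Big\{2,\;2TL_f,\;\frac T{T-t_o}\Big\}\qquad\mbox{and}\qquad \delta:=n^{-(\alpha\wedge\frac\ep2)}. \]
This covers all $n$ allowed in \cite{DGGLN24}. We have $hL_f\le\frac12$, $\delta\le1$ and
$h^\alpha+h^{\ep/2}+\sqrt h\le C\delta$. For $t\in[\uto,T[$ the scheme evaluates $f$ at the time
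$t^*:=(\ut+h)\wedge t_{n-1}\in[t_o,T[$. Distinguishing $t<t_{n-1}$ and $t\ge t_{n-1}$, one sees that
\begin{equation}\label{eq:tstar}
 |t-t^*|\le h\qquad\mbox{and}\qquad T-t\vee t^*\ge\tfrac12(T-t).
\end{equation}

\paragraph{Weighted norms.}
Let $w(x):=(1+|x|)^\ep$ and $\|\varphi\|_w:=\sup_x|\varphi(x)|/w(x)$, where $\R^2$ carries the $\ell^1$-norm. The space of
continuous $\varphi:\R\to\R$ with $\|\varphi\|_w<\infty$ is denoted by $\cC_w$. For functions of $(t,x)$ we abbreviate
$\varphi(t):=\varphi(t,\cdot)$. We often use that
\[ w(x+a)\le w(x)+|a|^\ep \qquad\mbox{and}\qquad \big\||\eta|^\ep\big\|_2\le\|\eta\|_2^\ep . \]
For $X_t:=\xi+B_t$ and $X^n_t:=\xi+B^n_t$ this gives
\begin{equation}\label{eq:moment}
 \|\varphi(X_t)\|_2+\|\varphi(X^n_t)\|_2\le C\|\varphi\|_w .
\end{equation}
Comparing with $f_0$ in \eqref{eq:f} yields
\begin{equation}\label{eq:fgrowth}
 |f(t,x,y,z,[\eta],[\eta'])|\le\frac{C\,w(x)}{\sqrt{T-t}}+L_f\big(|y|+|z|+\|\eta\|_2+\|\eta'\|_2\big).
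\end{equation}

\paragraph{Transition operators.}
For $t<s$ consider the centered weights
\[ H_{t,s}:=\frac{B_s-B_t}{s-t}\qquad\mbox{and}\qquad H^n_{t,s}:=\frac{B^n_s-B^n_t}{\us-\ut},
   \qquad\mbox{where } \tfrac00:=0, \]
and the operators
\[ P_{t,s}\varphi(x):=\E\,\varphi(B^{t,x}_s),\qquad G_{t,s}\varphi(x):=\E\big[\varphi(B^{t,x}_s)H_{t,s}\big],
   \qquad K_{t,s}\varphi:=(P_{t,s}\varphi,G_{t,s}\varphi). \]
We define $P^n,G^n,K^n$ in the same way from $B^n$ and $H^n$. Differentiating the Gaussian density shows that
$G_{t,s}\varphi=\nabla P_{t,s}\varphi$. If $\us>\ut$, then $s-t\le2(\us-\ut)$. Hence both weights have $L^2$-norm at most
$\sqrt{2/(s-t)}$, and the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:K}
 \|K_{t,s}\varphi\|_w+\|K^n_{t,s}\varphi\|_w\le\frac{C\|\varphi\|_w}{\sqrt{s-t}} .
\end{equation}
Finally, we recall that
\begin{equation}\label{eq:pi}
 \int_t^T\frac{\od s}{\sqrt{T-s}\,\sqrt{s-t}}=\pi .
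\end{equation}

%=====================================================================
\section{Random walk approximation of a Brownian increment}\label{sec:rw}

Up to the constant, the next lemma follows from \cite{Rio09}, see \cite[Proposition 4]{BGGL21}. We include an elementary
proof. The variable $\tau$ and the bound by $\E(\sqrt\tau-\sqrt m)^2$ are due to Chatterjee \cite[Section 1]{Cha12}; compare
also \cite[Proposition 3.1]{LNP15}. We derive that bound from the monotone coupling.

\begin{lemma}\label{lem:W2}
For $t_o\le t\le s\le T$ there are copies $A$ of $B_s-B_t$ and $A'$ of $B^n_s-B^n_t$ on one probability space with
$\|A-A'\|_2\le3\sqrt h$.
\end{lemma}

\begin{proof}
Write $\us-\ut=mh$. Since $|\sqrt{s-t}-\sqrt{mh}|\le\sqrt h$, it suffices to couple a sum $S$ of $m\ge1$ independent
Rademacher variables with a centered Gaussian $N$ of variance $m$ so that $\|S-N\|_2\le2$.

Let $V$ be uniform on $[-1,1]$ and independent of $S$, and set
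\[ \eta:=S+V,\qquad \tau:=m-SV+\tfrac12(1-V^2)\ge0,\qquad p_k:=\P(S=k) \]
for $k\in\{-m,-m+2,\dots,m\}$. From $(m-k)p_k=(m+k+2)p_{k+2}$ we get $\E[S\ind_{\{S>k\}}]=\frac12(m-k)p_k$ by downward
induction. Therefore
\[ \E\big[\eta\ind_{\{\eta>k+a\}}\big]=\frac{p_k}2\Big(m-ka+\frac{1-a^2}2\Big)\qquad\mbox{for }|a|<1, \]
and $p_k/2$ is the density of $\eta$ at $k+a$. Let $\varphi$ be increasing, continuous and piecewise $C^1$ on
$]-m-1,m+1[$ with $\varphi(0)=0$. Tonelli's theorem and $\E\eta=0$ give
\[ \E[\eta\varphi(\eta)]=\int_{-m-1}^{m+1}\varphi'(z)\,\E\big[\eta\ind_{\{\eta>z\}}\big]\,\od z=\E[\tau\varphi'(\eta)]. \]
In particular, $\E\eta^2=\E\tau$. Now let $\varphi$ be the increasing map for which $N:=\varphi(\eta)$ is centered Gaussian
with variance $m$. It is odd and piecewise $C^1$ with $\varphi'>0$. Gaussian integration by parts, applied to
$\varphi^{-1}$, shows that $\E[\eta N]$ also equals $\E[m/\varphi'(\eta)]$. Thus
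\[ 2\E[\eta N]=\E\Big[\tau\varphi'(\eta)+\frac m{\varphi'(\eta)}\Big]\ge2\E\sqrt{\tau m}, \]
and consequently
\[ \E(\eta-N)^2\le\E(\sqrt\tau-\sqrt m)^2\le\frac{\E(\tau-m)^2}m=\frac13+\frac2{15m}\le1 . \]
As $|S-\eta|\le1$, the claim follows.
\end{proof}

%=====================================================================
\section{Representation of \texorpdfstring{$u$ and $\nabla u$}{u and its gradient}}\label{sec:cont}

The usual construction of a mild solution gives all that we need to know about $u$.

\begin{prop}\label{prop:cont}
The pair $v:=(u,\nabla u)$ exists and is continuous on $[t_o,T[\,\times\R$, and the first identity in \eqref{eq:markov} holds. With
\begin{equation}\label{eq:F}
 F(t,x):=f\big(t,x,v(t,x),[u(t,X_t)],[\nabla u(t,X_t)]\big)
\end{equation}
one has $\|F(t)\|_w\le C/\sqrt{T-t}$ and
\begin{equation}\label{eq:duhamel}
 v(t)=K_{t,T}\,g+\int_t^TK_{t,s}F(s)\,\od s .
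\end{equation}
\end{prop}

\begin{proof}
\underline{A fixed point:}
Let $\rho_\lambda(t):=e^{\lambda(T-t)}/\sqrt{T-t}$, and consider the Banach space of continuous functions
$F:[t_o,T[\,\times\R\to\R$ with $|F|_\lambda:=\sup_t\|F(t)\|_w/\rho_\lambda(t)<\infty$. For such an $F$ let $v^F$ be the
right-hand side of \eqref{eq:duhamel}. By \eqref{eq:K} and dominated convergence (substitute $s=t+\theta(T-t)$), the function
$v^F$ is continuous and has the form $(u^F,\nabla u^F)$. Let $\Phi(F)$ be the right-hand side of \eqref{eq:F} with $u^F$ in
place of $u$. It is continuous, again by dominated convergence.

By \eqref{eq:moment}, \eqref{eq:fgrowth} and \eqref{eq:K} we have $|\Phi(0)|_\lambda\le C$. By \eqref{eq:f},
\eqref{eq:moment} and \eqref{eq:K},
\[ \|\Phi(F_1)(t)-\Phi(F_2)(t)\|_w\le C\|v^{F_1}(t)-v^{F_2}(t)\|_w
   \le C\int_t^T\frac{\|F_1(s)-F_2(s)\|_w}{\sqrt{s-t}}\,\od s . \]
Lemma~\ref{lem:gronwall}(i) shows that $\Phi$ is a $\frac12$-contraction for some $\lambda\le C$. Its fixed point $F$
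satisfies $|F|_\lambda\le2|\Phi(0)|_\lambda$, so that $\|F(t)\|_w\le C/\sqrt{T-t}$.
\smallskip

\underline{Identification:}
Let $(t,\eta)$ be either $(t_o,\xi)$ or a deterministic point $(t,x)$. For $\varphi\in\cC_w$ the function
$(q,x)\mapsto P_{q,r}\varphi(x)$ solves the backward heat equation, so It\^o's formula gives
\[ \varphi(B^{t,\eta}_r)=P_{s,r}\varphi(B^{t,\eta}_s)+\int_s^rG_{q,r}\varphi(B^{t,\eta}_q)\,\od B_q
   \qquad\mbox{for } t\le s<r\le T. \]
The stochastic integral has $L^2$-norm at most $\|\varphi(B^{t,\eta}_r)\|_2\le C\|w(\eta)\|_2\|\varphi\|_w$. For
$\varphi=F(r)$ this bound is integrable in $r$. By the stochastic Fubini theorem \cite{Ver12} we may therefore integrate the
identity in $r$ and exchange the integrals. Adding the identity for $(\varphi,r)=(g,T)$ gives
\[ g(B^{t,\eta}_T)+\int_s^TF(r,B^{t,\eta}_r)\,\od r=u^F(s,B^{t,\eta}_s)+\int_s^T\nabla u^F(q,B^{t,\eta}_q)\,\od B_q, \]
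where the last integrand is square integrable by Minkowski's inequality. Since $F=\Phi(F)$, the choice $(t_o,\xi)$ shows
that $v^F(s,X_s)$ solves the mean field equation. By uniqueness, the laws in $\Phi(F)$ are those in \eqref{eq:BSDE} for almost
all times. The choice $(t,x)$ then shows that $v^F(s,B^{t,x}_s)$ solves \eqref{eq:BSDE}. Hence $u^F=u$.
\end{proof}

%=====================================================================
\section{The discrete scheme}\label{sec:disc}

For $t\in[\uto,T[$ put $v^n:=(U^n,\Delta^n)$ and
\begin{equation}\label{eq:Fn}
 F^n(t,y):=f\big(t^*,y,v^n(t,y),[U^n(\ut+h,X^n_{\ut+h})],[\Delta^n(t,X^n_t)]\big).
\end{equation}
These functions depend on $t$ only through $\ut$. In terms of them, \eqref{eq:scheme} says that $U^n(T)=g$ and
\begin{equation}\label{eq:step}
 U^n(t_{k+1},y+\sqrt h\,\zeta)=U^n(t_k,y)-hF^n(t_k,y)+\sqrt h\,\zeta\,\Delta^n(t_k,y)\qquad\mbox{for }\zeta=\pm1 .
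\end{equation}
The difference of these two equations is the definition of $\Delta^n$, and their mean is
\begin{equation}\label{eq:mean}
 U^n(t_k)=P^n_{t_k,t_{k+1}}U^n(t_{k+1})+hF^n(t_k).
\end{equation}
The function $U^n(t_{k+1})$ determines $\Delta^n(t_k)$ and both laws in $F^n(t_k)$. As $hL_f\le\frac12$, equation
\eqref{eq:mean} then determines $U^n(t_k,y)$ by the contraction principle. Backward induction thus gives the second identity in
\eqref{eq:markov}, and shows that $U^n(t_k)$, $\Delta^n(t_k)$ and $F^n(t_k)$ belong to $\cC_w$.

\begin{prop}\label{prop:disc}
For $t\in[\uto,T[$ one has
\begin{gather}
 v^n(t)=K^n_{t,T}\,g+\int_t^TK^n_{t,s}F^n(s)\,\od s+(t-\ut)\big(F^n(t),0\big),\label{eq:duhameln}\\
 \|F^n(t)\|_w+\|\Delta^n(t)\|_w\le\frac C{\sqrt{T-\ut}}.\label{eq:growthn}
\end{gather}
\end{prop}

\begin{proof}
Let $\ut=t_k$. Iterating \eqref{eq:mean} gives
\[ U^n(t_k)=P^n_{t_k,T}\,g+h\sum_{l=k}^{n-1}P^n_{t_k,t_l}F^n(t_l),\qquad\mbox{where } P^n_{t_k,t_k}:=\mathrm{Id}. \]
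This is the first component of \eqref{eq:duhameln}. To get the second one, insert the same formula for $U^n(t_{k+1})$ into
$\Delta^n(t_k,y)=h^{-1/2}\E[U^n(t_{k+1},y+\sqrt h\zeta_{k+1})\zeta_{k+1}]$. Then use that
\[ h^{-1/2}\,\E\big[\varphi(B^{n,t_k,y}_{t_l})\,\zeta_{k+1}\big]=G^n_{t_k,t_l}\varphi(y)\qquad\mbox{for } l>k, \]
which holds because $\zeta_{k+1},\dots,\zeta_l$ are exchangeable.

For \eqref{eq:growthn} consider the step function $b(t):=\|F^n(t)\|_w$ and
\[ J(t):=\frac1{\sqrt{T-t}}+\int_t^T\frac{b(s)}{\sqrt{s-t}}\,\od s . \]
The formulas just proved, together with \eqref{eq:K} and $\|P^n_{t,s}\varphi\|_w\le C\|\varphi\|_w$, show that
\[ \|U^n(t)\|_w\le h\,b(t)+CJ(t)\qquad\mbox{and}\qquad\|\Delta^n(t)\|_w+\|U^n(\ut+h)\|_w\le CJ(t). \]
We insert this into \eqref{eq:Fn} and use \eqref{eq:tstar}--\eqref{eq:fgrowth} to get $b(t)\le hL_f\,b(t)+CJ(t)$.
Hence $b\le CJ$, and Lemma~\ref{lem:gronwall}(ii) gives $b(t)\le C/\sqrt{T-t}$. By \eqref{eq:pi} the same bound holds for
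$J(t)$. Evaluating both bounds at $\ut$ proves \eqref{eq:growthn}.
\end{proof}

%=====================================================================
\section{From continuous to discrete in one step}\label{sec:compare}

For functions $\varphi,\psi$ on $\R$ with values in $\R$ or $\R^2$ we define
\[ d(x,y):=|x-y|^\ep+\delta\,w(y)\qquad\mbox{and}\qquad
   \Q(\varphi,\psi):=\sup_{x,y\in\R}\frac{|\varphi(x)-\psi(y)|}{d(x,y)} . \]
Note that $\Q(g,g)\le L_g$. Since $d(x,y)\ge\delta\max\{w(x),w(y)\}\ge\delta$, we also have
\begin{equation}\label{eq:Qfinite}
 \Q(\varphi,\psi)\le\delta^{-1}\big(\|\varphi\|_w+\|\psi\|_w\big).
\end{equation}

\subsection{Comparing \texorpdfstring{$K$ and $K^n$}{the operators}}

\begin{lemma}\label{lem:compare}
Let $\varphi,\psi\in\cC_w$ and $q:=\Q(\varphi,\psi)$. For $t_o\le t<s\le T$ one has
\begin{gather}
 \Q(P_{t,s}\varphi,P^n_{t,s}\psi)\le Cq\qquad\mbox{and}\qquad
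 \Q(K_{t,s}\varphi,K^n_{t,s}\psi)\le\frac{Cq}{\sqrt{s-t}},\label{eq:QK}\\
 \cW_2\big([\varphi(X_t)],[\psi(X^n_t)]\big)\le Cq\,\delta.\label{eq:QW}
\end{gather}
\end{lemma}

\begin{proof}
Every pair $(A,A')$ from Lemma~\ref{lem:W2} satisfies
\begin{equation}\label{eq:basic}
 \|\varphi(x+A)-\psi(y+A')\|_2\le q\Big[|x-y|^\ep+(3\sqrt h)^\ep+\delta\big(w(y)+T^{\ep/2}\big)\Big]\le Cq\,d(x,y).
\end{equation}
This proves the estimate for $P$. For \eqref{eq:QW} take the pair that belongs to the interval $[t_o,t]$, independent of
$\xi$. Apply \eqref{eq:basic} conditionally with $x=y=\xi$, and use $\|d(\xi,\xi)\|_2\le(1+M^\ep)\delta$.

It remains to treat $G$. Take the pair that belongs to $[t,s]$ and put $r:=s-t$, $r':=\us-\ut$, $H:=A/r$ and $H':=A'/r'$.
As $H$ and $H'$ are centered,
\[ G_{t,s}\varphi(x)-G^n_{t,s}\psi(y)
   =\E\big[\big(\varphi(x+A)-\psi(y+A')\big)H\big]+\E\big[\big(\psi(y+A')-\varphi(y)\big)(H-H')\big]. \]
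By \eqref{eq:basic} the first term has modulus at most $Cq\,d(x,y)/\sqrt r$. If $r'=0$, then $A'=H'=0$ and the second term
vanishes. Otherwise $|r-r'|\le h\le r'$, so that
\[ \|H-H'\|_2=\Big\|\frac{A-A'}{r'}+\frac{r'-r}{rr'}A\Big\|_2\le\frac{3\sqrt h}{r'}+\frac h{r'\sqrt r}
   \le\frac6{\sqrt r}\Big(\frac h{r'}\Big)^{\frac12}\le\frac6{\sqrt r}\Big(\frac h{r'}\Big)^{\frac\ep2}. \]
Because we subtracted $\varphi(y)$ rather than $\psi(y)$, the other factor is controlled by $q$ as well:
\[ \|\psi(y+A')-\varphi(y)\|_2\le q\,\|d(y,y+A')\|_2\le q\big[2(r')^{\ep/2}+\delta w(y)\big]. \]
Hence the second term has modulus at most $6q\,[2h^{\ep/2}+\delta w(y)]/\sqrt r\le Cq\,d(x,y)/\sqrt r$.
\end{proof}

\subsection{Comparing \texorpdfstring{$(u,\nabla u)$ and $(U^n,\Delta^n)$}{the solutions}}

\begin{prop}\label{prop:pointwise}
For $t\in[t_o,T[$ and $x,y\in\R$ one has
\begin{align}
 |u(t,x)-U^n(t,y)|&\le C\,d(x,y),\label{eq:pointY}\\
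 |\nabla u(t,x)-\Delta^n(t,y)|&\le C\left[d(x,y)+\frac{\min\{d(x,y),(T-t)^{\ep/2}\}}{\sqrt{T-t}}\right].\label{eq:pointZ}
\end{align}
\end{prop}

\begin{proof}
Let $e(t):=\Q(F(t),F^n(t))$. This function is Borel, since the supremum may be taken over the rationals. By
\eqref{eq:Qfinite} and Propositions~\ref{prop:cont} and~\ref{prop:disc}, $\sqrt{T-t}\,e(t)$ is bounded for fixed $n$.
\smallskip

\underline{From the generators to the solutions:}
By \eqref{eq:growthn} and $T-\ut\ge h$, the last term in \eqref{eq:duhameln} satisfies
$(t-\ut)|F^n(t,y)|\le C\sqrt h\,w(y)\le C\,d(x,y)$. Subtracting \eqref{eq:duhameln} from \eqref{eq:duhamel} and applying
\eqref{eq:QK} under the integral, we get
\begin{equation}\label{eq:rest}
 \Q\big(v(t)-K_{t,T}\,g,\;v^n(t)-K^n_{t,T}\,g\big)\le C+C\int_t^T\frac{e(s)}{\sqrt{s-t}}\,\od s .
\end{equation}
Together with \eqref{eq:QK} for $\varphi=\psi=g$ this gives
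\begin{equation}\label{eq:Qv}
 \Q(v(t),v^n(t))\le\frac C{\sqrt{T-t}}+C\int_t^T\frac{e(s)}{\sqrt{s-t}}\,\od s .
\end{equation}

\underline{From the solutions to the generators:}
We compare \eqref{eq:F} with \eqref{eq:Fn} by means of \eqref{eq:f}. By \eqref{eq:tstar}, replacing $t^*$ by $t$ costs at most
$Ch^\alpha/\sqrt{T-t}$. Replacing $[U^n(\ut+h,X^n_{\ut+h})]$ by $[U^n(t,X^n_t)]$ costs at most
\[ L_f\Big(h\|F^n(t,X^n_t)\|_2+\sqrt h\,\|\Delta^n(t,X^n_t)\|_2\Big)\le\frac{C\sqrt h}{\sqrt{T-t}}, \]
by \eqref{eq:step}, \eqref{eq:moment} and \eqref{eq:growthn}. After these two replacements \eqref{eq:QW} applies to both pairs
of laws, and we obtain
\[ |F(t,x)-F^n(t,y)|\le\frac{C\delta}{\sqrt{T-t}}+L_x|x-y|^\ep+C\,\Q(v(t),v^n(t))\,\big(d(x,y)+\delta\big). \]

\underline{Conclusion:}
Dividing by $d(x,y)$ and inserting \eqref{eq:Qv} yields
\[ e(t)\le\frac C{\sqrt{T-t}}+C\int_t^T\frac{e(s)}{\sqrt{s-t}}\,\od s . \]
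Thus $e(t)\le C/\sqrt{T-t}$ by Lemma~\ref{lem:gronwall}(ii), and by \eqref{eq:pi} the right-hand side of \eqref{eq:rest} is at
most $C$. Only the terminal terms are left. By \eqref{eq:QK},
\[ |P_{t,T}\,g(x)-P^n_{t,T}\,g(y)|\le C\,d(x,y)\qquad\mbox{and}\qquad
   |G_{t,T}\,g(x)-G^n_{t,T}\,g(y)|\le\frac{C\,d(x,y)}{\sqrt{T-t}} . \]
On the other hand,
\[ |G_{t,T}\,g(x)|=\big|\E\big[(g(B^{t,x}_T)-g(x))H_{t,T}\big]\big|\le L_g(T-t)^{\frac{\ep-1}2}, \]
and in the same way $|G^n_{t,T}\,g(y)|\le L_g(T-\ut)^{\frac{\ep-1}2}\le L_g(T-t)^{\frac{\ep-1}2}$.
This proves \eqref{eq:pointY} and \eqref{eq:pointZ}.
\end{proof}

We now integrate along paths. Let $\ell(a):=1\vee\log(1/a)$ for $a>0$, and read $R^{2\ep}\ell(R)$ as $0$ for $R=0$.

\begin{cor}\label{cor:path}
Let $t\in[t_o,T[$, and let $\bx,\by:[t,T]\to\R$ be Borel functions with $|\bx(s)-\by(s)|\le R$ and $w(\by(s))\le W$ for all $s$. Then
\[ \int_t^T|\nabla u(s,\bx(s))-\Delta^n(s,\by(s))|^2\,\od s\le C\big[R^{2\ep}\ell(R)+W^2\delta^2\log(n+1)\big]. \]
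\end{cor}

\begin{proof}
We apply \eqref{eq:pointZ} with $d(\bx(s),\by(s))\le a:=R^\ep+\delta W$. Since
\[ \int_0^T\min\{a^2,r^\ep\}\,\frac{\od r}r\le\frac{a^2}\ep+a^2\log^+\frac T{a^{2/\ep}}, \]
the integral in question is at most $Ca^2\ell(a)\le C(R^{2\ep}+\delta^2W^2)\ell(a)$. As $\ell$ is non-increasing and $W\ge1$,
we have $\ell(a)\le\ell(\delta)\le\log(n+1)$ and, for $R>0$, also $\ell(a)\le\ell(R^\ep)\le\ell(R)$.
\end{proof}

%=====================================================================
\section{Proof of \texorpdfstring{Theorems~\ref{thm:main} and~\ref{thm:KMT}}{the theorems}}\label{sec:proofs}

For any coupling let $\Lambda_0:=1+2\sup_s|\cB^n_s|$, so that
\begin{equation}\label{eq:Lambda0}
 w(\cB^{n,t,y}_s)\le\Lambda_0^\ep\,w(y).
\end{equation}
Hoeffding's inequality in its maximal form \cite{Hoe63} states that $\P(\sup_s|\cB^n_s|>a)\le2e^{-a^2/(2T)}$. Hence
$\P(\Lambda_0^2>\lambda)\le2e^{-\lambda/(32T)}$ for $\lambda\ge4$, and therefore $\|\Lambda_0^2\|_{L^{\exp(1)}}\le\max\{4,32T\}$.

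\begin{proof}[Proof of Theorem~\ref{thm:main}]
Estimate \eqref{eq:main1} follows from \eqref{eq:pointY} and $w(y)\le w(x)+|x-y|^\ep$.

For \eqref{eq:main2} we apply Corollary~\ref{cor:path} to each pair of paths, with
$R:=\sup_s|\cB^{t,x}_s-\cB^{n,t,y}_s|$ and $W:=\Lambda_0w(y)$. For $\beta\ge\frac12$ and $r>0$ we have
\[ \ps r^2=r^{2\ep}\max\{2\beta,2\ep\log(1/r)\}^{2\beta}\ge\ep\,r^{2\ep}\ell(r). \]
Since $r\mapsto r^{2\ep}\ell(r)$ is continuous on $[0,\infty[$, it follows that
\begin{multline*}
 \int_t^T\big|\nabla u(s,\cB^{t,x}_s)-\Delta^n(s,\cB^{n,t,y}_s)\big|^2\od s\\
 \le C\Big[\sup_{t\le s\le T}\ps{\cB^{t,x}_s-\cB^{n,t,y}_s}^2+\Lambda_0^2\,w(y)^2\delta^2\log(n+1)\Big].
\end{multline*}
Now apply the monotone semi-norm, use $\|\Lambda_0^2\|\le C\kappa$, and take square roots.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:KMT}]
By \cite[Theorem 1]{KMT75}, in the form stated in \cite[Theorem 1.1]{Cha12}, a simple symmetric random walk $(S_k)$ and a
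standard Brownian motion $(\widetilde B_r)$ can be constructed on one probability space such that
\[ \P\Big(\max_{k\le n}|S_k-\widetilde B_k|>c_1\log n+a\Big)\le c_2e^{-c_3a}\qquad\mbox{for } a\ge0, \]
with absolute constants $c_1,c_2,c_3>0$. The reflection principle gives
\[ \P\Big(\max_{k<n}\sup_{0\le r\le1}|\widetilde B_{k+r}-\widetilde B_k|>a\Big)\le2ne^{-a^2/2}. \]
Hence $\Lambda_1:=\sup_{r\le n}|\widetilde B_r-S_{\lfloor r\rfloor}|/\log(n+1)$ satisfies $\P(\Lambda_1>a)\le ce^{-a/c}$ with an
absolute constant $c$. Define
\[ \cB_s:=\sqrt h\,(\widetilde B_{s/h}-\widetilde B_{t_o/h}),\qquad
   \cB^n_s:=\sqrt h\,(S_{\lfloor s/h\rfloor}-S_{\lfloor t_o/h\rfloor}),\qquad
   \Lambda:=\Lambda_0+2\sqrt T\Lambda_1 . \]
Then $(\cB,\cB^n)$ is a coupling and $\|\Lambda\|_{L^{\exp(1)}}\le C$. By construction and \eqref{eq:Lambda0},
\[ |\cB^{t,x}_s-\cB^{n,t,y}_s|\le R:=\Lambda D_n\qquad\mbox{and}\qquad w(\cB^{n,t,y}_s)\le W:=\Lambda^\ep w(y). \]
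The estimate for $\cY$ follows from \eqref{eq:pointY}, which also holds at time $T$, and from $w(y)\le w(x)+D_n^\ep$. The estimate
for $\cZ$ follows from Corollary~\ref{cor:path} and $\ell(\Lambda D_n)\le\ell(D_n)$.
\end{proof}

%=====================================================================
\section{Appendix: a Gronwall lemma}

Inequalities of the following type are classical, see \cite[Section 7.1]{Hen81}. We use the standard device of an
exponential weight.

\begin{lemma}\label{lem:gronwall}
For $\lambda>0$ let $\rho_\lambda(t):=e^{\lambda(T-t)}/\sqrt{T-t}$.
\begin{enumerate}[{\rm (i)}]
\item For $t<T$ one has $\displaystyle\int_t^T\frac{\rho_\lambda(s)}{\sqrt{s-t}}\,\od s\le\frac4{\sqrt\lambda}\,\rho_\lambda(t)$.
\item Let $0\le a<T$ and $c>0$, and let $b:[a,T[\,\to[0,\infty[$ be a Borel function such that $\sqrt{T-t}\,b(t)$ is bounded and
\[ b(t)\le\frac c{\sqrt{T-t}}+c\int_t^T\frac{b(s)}{\sqrt{s-t}}\,\od s\qquad\mbox{for } t\in[a,T[. \]
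Then $b(t)\le2c\,e^{64c^2T}/\sqrt{T-t}$ for $t\in[a,T[$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $\theta:=T-t$. The integral divided by $\rho_\lambda(t)$ equals
\[ \int_0^\theta\frac{\sqrt\theta\,e^{-\lambda r}}{\sqrt r\sqrt{\theta-r}}\,\od r
   \le\int_0^\theta e^{-\lambda r}\Big(\frac1{\sqrt r}+\frac1{\sqrt{\theta-r}}\Big)\od r
   \le2\int_0^\theta\frac{e^{-\lambda r}}{\sqrt r}\,\od r\le2\sqrt{\frac\pi\lambda}. \]
The middle inequality is obtained by integrating
$(e^{-\lambda r}-e^{-\lambda(\theta-r)})(r^{-1/2}-(\theta-r)^{-1/2})\ge0$.

(ii) Take $\lambda:=64c^2$ and $m:=\sup_tb(t)/\rho_\lambda(t)<\infty$. By (i) we have $m\le c+m/2$, so $m\le2c$.
\end{proof}

%=====================================================================
\begin{thebibliography}{DGGLN24}

\bibitem[BDLP09]{BDLP09}
R.~Buckdahn, B.~Djehiche, J.~Li and S.~Peng.
Mean-field backward stochastic differential equations: a limit approach.
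{\em Ann. Probab.} 37 (2009), 1524--1565.

\bibitem[BDM01]{BDM01}
Ph.~Briand, B.~Delyon and J.~M\'emin.
Donsker-type theorem for BSDEs.
{\em Electron. Comm. Probab.} 6 (2001), 1--14.

\bibitem[BGGL21]{BGGL21}
Ph.~Briand, Ch.~Geiss, S.~Geiss and C.~Labart.
Donsker-type theorem for BSDEs: rate of convergence.
{\em Bernoulli} 27(2) (2021). arXiv:1908.01188.

\bibitem[BLP09]{BLP09}
R.~Buckdahn, J.~Li and S.~Peng.
Mean-field backward stochastic differential equations and related partial differential equations.
{\em Stochastic Process. Appl.} 119 (2009), 3133--3154.

\bibitem[Cha12]{Cha12}
S.~Chatterjee.
A new approach to strong embeddings.
{\em Probab. Theory Related Fields} 152 (2012), 231--264. arXiv:0711.0501.

\bibitem[CL84]{CL84}
M.~G. Crandall and P.-L. Lions.
Two approximations of solutions of Hamilton--Jacobi equations.
{\em Math. Comp.} 43 (1984), 1--19.

\bibitem[DGGLN24]{DGGLN24}
B.~Djehiche, H.~Geiss, S.~Geiss, C.~Labart and J.~Nyk\"anen.
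Convergence rate for random walk approximations of mean field BSDEs.
arXiv:2409.14212.

\bibitem[GLL20]{GLL20}
Ch.~Geiss, C.~Labart and A.~Luoto.
Random walk approximation of BSDEs with H\"older continuous terminal condition.
{\em Bernoulli} 26(1) (2020). arXiv:1806.07674.

\bibitem[Hen81]{Hen81}
D.~Henry.
{\em Geometric Theory of Semilinear Parabolic Equations}.
Lecture Notes in Mathematics 840, Springer, 1981.

\bibitem[Hoe63]{Hoe63}
W.~Hoeffding.
Probability inequalities for sums of bounded random variables.
{\em J. Amer. Statist. Assoc.} 58 (1963), 13--30.

\bibitem[KMT75]{KMT75}
J.~Koml\'os, P.~Major and G.~Tusn\'ady.
An approximation of partial sums of independent RV's, and the sample DF.~I.
{\em Z. Wahrsch. Verw. Gebiete} 32 (1975), 111--131.

\bibitem[Li18]{Li18}
J.~Li.
Mean-field forward and backward SDEs with jumps and associated nonlocal quasi-linear integral-PDEs.
{\em Stochastic Process. Appl.} 128 (2018), 3118--3180.

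\bibitem[LNP15]{LNP15}
M.~Ledoux, I.~Nourdin and G.~Peccati.
Stein's method, logarithmic Sobolev and transport inequalities.
{\em Geom. Funct. Anal.} 25 (2015), 256--306. arXiv:1403.5855.

\bibitem[MZ02]{MZ02}
J.~Ma and J.~Zhang.
Representation theorems for backward stochastic differential equations.
{\em Ann. Appl. Probab.} 12 (2002), 1390--1418.

\bibitem[Rio09]{Rio09}
E.~Rio.
Upper bounds for minimal distances in the central limit theorem.
{\em Ann. Inst. Henri Poincar\'e Probab. Stat.} 45 (2009), 802--817.

\bibitem[Tan26]{Tan26}
A.~Tanaka.
Third-moment cancellation and predictable representation in finite-state BSDE approximation.
arXiv:2610.20880.

\bibitem[Ver12]{Ver12}
M.~Veraar.
The stochastic Fubini theorem revisited.
{\em Stochastics} 84 (2012), 543--551.

\end{thebibliography}

\end{document}
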